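\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,left=35mm,right=35mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Rr}{{\mathbb{R}}}
\newcommand{\Tt}{{\mathbb{T}}}
\newcommand{\Zz}{{\mathbb{Z}}}
\newcommand{\Hh}{{\overline{H}}}
\newcommand{\Tb}{{\overline{T}}}
\newcommand{\epsi}{\varepsilon}
\DeclareMathOperator{\diverg}{div}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Traveling waves and time-periodic mean-field games]{Traveling waves and an elementary construction of time-periodic solutions for mean-field games systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


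\begin{abstract}
Here, we give a short proof of the theorem of Cirant and Nurbekyan that time-periodic solutions bifurcate from the uniform state of a viscous mean-field game (MFG) with decreasing coupling. We look for traveling waves, whose profile solves a scalar ordinary differential equation, and we find this profile by the implicit function theorem for two equations in two real unknowns. Furthermore, the argument yields a smooth curve of solutions and removes one of the two inequalities in the original hypothesis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this note, we show that time-periodic solutions of a viscous mean-field game (MFG) can be obtained by perturbing a harmonic oscillator.

MFG theory goes back to Lasry and Lions \cite{LL07} and to Huang, Malham\'e and Caines \cite{HMC06}. It describes the equilibria of a continuum of identical agents, each of whom reacts to the distribution of the others. For agents that move on the flat torus $\Tt^d$ with a quadratic control cost and unit viscosity, the equilibrium conditions are
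\begin{equation}\label{eq:main}
\begin{cases}
-u_t-\Delta u+\frac12|\nabla u|^2=f(m),\\
m_t-\Delta m-\diverg(m\nabla u)=0,\\
m>0,\quad \int_{\Tt^d}m(x,t)\,dx=1.
\end{cases}
\end{equation}
Here, $u$ is the value function of a typical agent, $m$ is the density of the population, and $f$ is the \textit{coupling}. A decreasing $f$ rewards aggregation, and then the uniform density $m\equiv1$ need not be the only equilibrium.

In \cite{Cir19}, Cirant found solutions that oscillate on a finite time interval, for systems with Neumann boundary conditions. Subsequently, Cirant and Nurbekyan proved in \cite[Theorem 6.1]{CN18} that, if $-8\pi^2<f'(1)<-4\pi^2$, then \eqref{eq:main} has a sequence of non-trivial solutions with time-periodic densities that converge to the uniform one, while the periods converge to
\begin{equation}\label{eq:Tbar}
\Tb=\frac{1}{\sqrt{-4\pi^2-f'(1)}}.
\end{equation}
The difficulty is that the linearized system has a kernel of even dimension, $4d$. To overcome it, the authors write the system as the gradient of a functional, establish the Fredholm property of the linearization by Fourier analysis, and count the eigenvalues that cross zero. They then apply Kielh\"ofer's bifurcation theorem for potential operators \cite{Kie88}, which rests on the Lyapunov--Schmidt reduction and on Conley index theory. We know of no other proof of their theorem.

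We prove the same result, in every dimension and for all $f'(1)<-4\pi^2$, without any of these steps: Theorem \ref{thm:main}. We search for a wave that travels along the first coordinate axis. Its density profile solves one second-order ordinary differential equation (ODE) with two free constants, and it must meet two conditions: unit period and unit mass. At zero amplitude both conditions are explicit, and their Jacobian with respect to the two constants is an invertible triangular matrix.

Several ideas in the proof come from earlier work. Traveling waves appear in MFG theory in the work of Yin, Mehta, Meyn and Shanbhag on coupled oscillators \cite{YMMS12}, and in that of Gomes and Sedjro \cite{GS18}, who found explicit waves for first-order systems with congestion. Referring to these papers, the introduction of \cite{Cir19} already remarks that traveling waves are a source of periodic solutions on the torus. Furthermore, our ODE is the \textit{current formulation} of one-dimensional stationary MFG due to Gomes, Nurbekyan and Prazeres \cite[Section 2.2]{GNP18}. Finally, dividing by the amplitude and closing an orbit by reflection are classical devices; see \cite{CR71} and \cite{Dev76}, respectively. Our contribution is to combine them into a proof of the theorem of \cite{CN18}. We do not rely on any result of the papers just mentioned.

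The remainder of the note has three parts. Section \ref{sec:notation} fixes the setting. Next, Section \ref{sec:waves} reduces the problem to an ODE. Finally, Section \ref{sec:existence} contains the theorem and its proof.

\section{Notation and assumptions}\label{sec:notation}

Let $d\geq1$, $\Tt=\Rr/\Zz$, and $Q=\Tt^d\times\Tt$. Functions on $\Tt$ are identified with $1$-periodic functions on $\Rr$, and smooth means $C^\infty$. Our only hypothesis is the following.

\begin{hyp}
The coupling $f:(0,\infty)\to\Rr$ is smooth, and
\begin{equation}\label{hyp:f}
f'(1)<-4\pi^2.
\end{equation}
\end{hyp}

As in \cite{CN18}, we rescale time so that the period becomes an unknown parameter. Thus, we seek $U,M:Q\to\Rr$, $\Hh\in\Rr$, and $T>0$ such that
\begin{equation}\label{eq:periodic}
\begin{cases}
-\frac1T U_t-\Delta U+\frac12|\nabla U|^2=f(1+M)-f(1)+\Hh,\\
\frac1T M_t-\Delta M-\diverg\big((1+M)\nabla U\big)=0,\\
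1+M>0,\quad \int_Q M\,dxdt=\int_Q U\,dxdt=0.
\end{cases}
\end{equation}
Each solution of \eqref{eq:periodic} gives a solution of \eqref{eq:main} on $\Tt^d\times\Rr$ with $T$-periodic density, namely
\[
u(x,t)=U(x,t/T)+\big(\Hh-f(1)\big)t,\qquad m(x,t)=1+M(x,t/T).
\]

The solutions $(0,0,0,T)$ of \eqref{eq:periodic} are called trivial. A trivial solution is a \textit{bifurcation point} if it is the limit of a sequence of non-trivial solutions in $C^{4+\alpha,2+\alpha/2}(Q)^2\times\Rr^2$, where $\alpha\in(0,1)$ is fixed. This is the notion used in \cite{CN18}.\footnote{In the arXiv version of \cite{CN18}, the constraint $m=1+M>0$ is misprinted as $M>0$. The system is also written there as an operator equation $G=0$, in which $\Hh$ has the opposite sign; this does not affect the statement.} All we need about the parabolic H\"older space is that $C^5(Q)$ embeds continuously into it.

Besides the implicit function theorem in finite dimensions, we use the basic theorem on ODE with parameters \cite[Chapter V]{Har02}. Suppose that a vector field is smooth in the state and the parameters on an open set, and that for one value of the parameters an initial value problem has a solution on $[-1,1]$. Then, for all nearby values, the problem has a unique solution on $[-1,1]$, and this solution is jointly smooth in the independent variable and the parameters.

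\section{A scalar equation for traveling waves}\label{sec:waves}

In this section, we produce solutions of \eqref{eq:periodic} that depend only on $s=x_1-t$. For such functions the Fokker--Planck equation says that a certain current, $j$, is constant, and this determines $U$ in terms of the density. The computation is that of \cite[Section 2.2]{GNP18} in a moving frame.

\begin{proposition}\label{prp:wave}
Suppose that $j>0$, $\lambda\in\Rr$, and $\rho\in C^\infty(\Tt)$ satisfy
\begin{equation}\label{eq:profile}
\frac{\rho''}{\rho}+\frac{j^2-(\rho')^2}{2\rho^2}=f(\rho)-f(1)+\lambda,\qquad \rho>0,\qquad \int_\Tt\rho\,ds=1.
\end{equation}
Set
\[
p=\frac{j-\rho'}{\rho},\qquad c=\int_\Tt p\,ds=j\int_\Tt\frac{ds}{\rho}>0,
\]
and let $v\in C^\infty(\Tt)$ be the primitive of $p-c$ with zero mean. Then,
\begin{equation}\label{eq:wave}
U=v(x_1-t),\qquad M=\rho(x_1-t)-1,\qquad \Hh=\lambda-\frac{c^2}{2},\qquad T=\frac1c
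\end{equation}
is a solution of \eqref{eq:periodic}.
\end{proposition}

\begin{proof}
The conditions in the last line of \eqref{eq:periodic} are immediate. Since $v'+c=p$ and $\rho'+\rho p=j$, the left-hand side of the second equation is
\[
-c\rho'-\rho''-(\rho v')'=-(\rho'+\rho p)'=0.
\]
The left-hand side of the first equation is
\[
cv'-v''+\frac{(v')^2}{2}=-p'+\frac{p^2}{2}-\frac{c^2}{2},
\]
and
\[
-p'+\frac{p^2}{2}=\frac{\rho''}{\rho}+\frac{(j-\rho')\rho'}{\rho^2}+\frac{(j-\rho')^2}{2\rho^2}=\frac{\rho''}{\rho}+\frac{j^2-(\rho')^2}{2\rho^2}.
\]
Hence, the first equation follows from \eqref{eq:profile}.
\end{proof}

\section{Existence of non-trivial periodic solutions}\label{sec:existence}

In this section, we solve \eqref{eq:profile} near $\rho\equiv1$ and obtain the following result, which contains \cite[Theorem 6.1]{CN18}.

\begin{theorem}\label{thm:main}
Suppose that \eqref{hyp:f} holds, and let $\Tb$ be given by \eqref{eq:Tbar}. Then, there exist $\epsi_0>0$ and smooth solutions $(U_\epsi,M_\epsi,\Hh_\epsi,T_\epsi)$ of \eqref{eq:periodic}, depending smoothly on $\epsi\in(-\epsi_0,\epsi_0)$, such that $M_\epsi$ is not constant in time for $\epsi\neq0$, and
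\[
(U_\epsi,M_\epsi,\Hh_\epsi,T_\epsi)\to(0,0,0,\Tb)\qquad\text{as }\epsi\to0
\]
in $C^k(Q)^2\times\Rr^2$ for every $k$. In particular, $(0,0,0,\Tb)$ is a bifurcation point.
\end{theorem}

We first scale out the amplitude. For $\omega$ near $2\pi$ and $y>-1$, set
\[
j(\omega)=\sqrt{-f'(1)-\omega^2},\qquad
g(y,\omega)=f(1+y)-f(1)+\frac{j(\omega)^2}{2}\left(1-\frac{1}{(1+y)^2}\right).
\]
By \eqref{hyp:f}, the function $j$ is smooth and positive near $2\pi$, and $j(2\pi)=1/\Tb$. Furthermore, $g(0,\omega)=0$ and $\partial_yg(0,\omega)=f'(1)+j(\omega)^2=-\omega^2$. Therefore,
\[
g(y,\omega)=yK(y,\omega),\qquad K(0,\omega)=-\omega^2,
\]
where $K(y,\omega)=\int_0^1(\partial_yg)(\theta y,\omega)\,d\theta$ is smooth. Now, we substitute
\begin{equation}\label{eq:scaling}
\rho=1+\epsi z,\qquad j=j(\omega),\qquad \lambda=\frac{j(\omega)^2}{2}+\epsi\omega^2\beta,
\end{equation}
where $\beta\in\Rr$. The ODE in \eqref{eq:profile} becomes $\epsi$ times the equation
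\begin{equation}\label{eq:z}
\frac{z''}{1+\epsi z}-\frac{\epsi(z')^2}{2(1+\epsi z)^2}=zK(\epsi z,\omega)+\omega^2\beta.
\end{equation}
On the open set where $1+\epsi z>0$, this equation gives $z''$ as a smooth function of $(z,z',\epsi,\omega,\beta)$. For $\epsi=0$, it is the harmonic oscillator $z''=-\omega^2(z-\beta)$.

\begin{lemma}\label{lem:shooting}
There exist $\epsi_0>0$ and smooth functions $\omega(\epsi)$, $\beta(\epsi)$ on $(-\epsi_0,\epsi_0)$, with $\omega(0)=2\pi$ and $\beta(0)=0$, for which \eqref{eq:z} has a $1$-periodic solution $z_\epsi$ such that
\[
1+\epsi z_\epsi>0,\qquad z_\epsi(0)=1,\qquad \int_\Tt z_\epsi\,ds=0.
\]
Moreover, $(\epsi,s)\mapsto z_\epsi(s)$ is smooth.
\end{lemma}

\begin{proof}
Let $z$ be the solution of \eqref{eq:z} with $z(0)=1$ and $z'(0)=0$. For $\epsi=0$, we have
\[
z(s)=\beta+(1-\beta)\cos(\omega s).
\]
Hence, for $(\epsi,\omega,\beta)$ near $(0,2\pi,0)$, the solution exists on $[-1,1]$, satisfies $1+\epsi z>0$, and is smooth in $(s,\epsi,\omega,\beta)$. Consider the smooth map
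\[
\Phi(\epsi,\omega,\beta)=\left(z'(1/2),\ \int_0^{1/2}z(s)\,ds\right)\in\Rr^2.
\]
Then,
\[
\Phi(0,\omega,\beta)=\left(-(1-\beta)\,\omega\sin\frac\omega2,\ \ \frac\beta2+\frac{1-\beta}{\omega}\sin\frac\omega2\right),
\]
and so
\[
\Phi(0,2\pi,0)=0,\qquad
D_{(\omega,\beta)}\Phi(0,2\pi,0)=\begin{pmatrix}\pi&0\\[2pt]-\frac{1}{4\pi}&\frac12\end{pmatrix}.
\]
This matrix is invertible. By the implicit function theorem, there are smooth functions $\omega(\epsi)$, $\beta(\epsi)$, defined for small $|\epsi|$, such that $\omega(0)=2\pi$, $\beta(0)=0$, and $\Phi(\epsi,\omega(\epsi),\beta(\epsi))=0$. Let $z_\epsi$ be the corresponding solution.

Equation \eqref{eq:z} and the initial conditions are invariant under $s\mapsto-s$, so $z_\epsi$ is even by uniqueness. Together with $\Phi=0$, this gives
\[
z_\epsi(-1/2)=z_\epsi(1/2),\qquad z_\epsi'(-1/2)=z_\epsi'(1/2)=0,\qquad \int_{-1/2}^{1/2}z_\epsi\,ds=0.
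\]
Since \eqref{eq:z} is autonomous, $z_\epsi$ extends to a $1$-periodic solution with zero mean. Positivity of $1+\epsi z_\epsi$ and smoothness in $(\epsi,s)$ hold for $|s|<1$, and thus everywhere by periodicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Inserting $z_\epsi$, $\omega(\epsi)$, and $\beta(\epsi)$ in \eqref{eq:scaling}, we obtain a solution of \eqref{eq:profile} for each $|\epsi|<\epsi_0$. Proposition \ref{prp:wave} turns it into a solution $(U_\epsi,M_\epsi,\Hh_\epsi,T_\epsi)$ of \eqref{eq:periodic}, and the formulas there show that this solution is jointly smooth in $(\epsi,x,t)$.

For $\epsi=0$, we have $\rho\equiv1$, $p\equiv c=j=1/\Tb$, $v\equiv0$, and $\lambda=c^2/2$. Thus, \eqref{eq:wave} equals $(0,0,0,\Tb)$. Joint smoothness and the compactness of $Q$ give the convergence in every $C^k$, and hence in $C^{4+\alpha,2+\alpha/2}$.

Finally, $z_\epsi$ is not constant, because it has zero mean and $z_\epsi(0)=1$. Therefore, $M_\epsi(x,t)=\epsi z_\epsi(x_1-t)$ is not constant in time for $\epsi\neq0$.
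\end{proof}

\begin{remark}
Since $z_0(s)=\cos(2\pi s)$, the densities in the original variables satisfy
\[
m_\epsi(x,t)=1+\epsi\cos\big(2\pi(x_1-t/T_\epsi)\big)+O(\epsi^2),
\]
uniformly on $\Tt^d\times\Rr$. In particular, the first Fourier coefficient of $z_\epsi$ is non-zero for small $\epsi$. Hence, $T_\epsi$ is the minimal period of $m_\epsi$ for small $\epsi\neq0$.
\end{remark}

\begin{remark}
In \cite{CN18}, the bound $f'(1)>-8\pi^2$ keeps the higher spatial modes out of the kernel of the linearized system. We never examine this kernel, which is why the bound is not needed. In fact, the higher modes carry waves of their own. Let $n\in\Zz^d\setminus\{0\}$ satisfy $f'(1)<-4\pi^2|n|^2$, and apply Theorem \ref{thm:main} in dimension one to the coupling $f/|n|^2$. Then,
\[
\big(U_\epsi(n\cdot x,t),\ M_\epsi(n\cdot x,t),\ |n|^2\,\Hh_\epsi,\ T_\epsi/|n|^2\big)
\]
solves \eqref{eq:periodic} in dimension $d$ with coupling $f$. Consequently, $(0,0,0,T)$ is also a bifurcation point for
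\[
T=\frac{1}{|n|\sqrt{-4\pi^2|n|^2-f'(1)}}.
\]
\end{remark}

\end{document}
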